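\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}

\title{Mott insulators of hardcore bosons\\ in transient Sierpinski carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ideal Bose gas in an unbounded Sierpinski carpet condenses exactly when Brownian motion is transient, that is, when $d_s>2$. J.\,P.~Chen asked whether transience also forces the half-filled hardcore Bose gas, or spin-$\frac12$ XY model, to condense on carpet graphs. We prove that every generalized Sierpinski carpet, the Menger sponge included, has a self-similar and fully symmetric approximation by subgraphs of $\Z^d$ on which this gas is a Mott insulator. Correlations decay exponentially, uniformly in the temperature, and the Hamiltonian has a spectral gap, uniformly in the volume. The hopping is uniform, there is no potential, and the proof uses no computer. The same conclusions hold on the standard cell graphs of certain carpets which have $d_s$ arbitrarily close to $d$ and satisfy all the Barlow--Bass axioms except the inclusion of borders. For cell graphs with borders included, we show that the condensate fraction can be arbitrarily small at all temperatures; whether it can vanish is left open.
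\end{abstract}

\section{Introduction}

This paper concerns the relation between random walk and Bose--Einstein condensation (BEC) in an interacting gas. For the ideal gas in a Sierpinski carpet, Chen~\cite{Chen} found that BEC is equivalent to transience. For the hardcore gas, recurrence excludes BEC at positive temperature on general graphs~\cite{Cassi}, while on the transient lattices $\Z^d$, $d\geq3$, BEC does occur at half-filling~\cite{DLS}. These facts led to the first open problem of~\cite[Section 8]{Chen}:

\emph{If random walk on a carpet graph is transient, must the half-filled hardcore Bose gas condense at low temperatures?}

Three more specific questions are behind it.
\begin{itemize}
\item Is there any spectral dimension large enough to guarantee condensation?
\item Is condensation, like transience, determined by the large-scale geometry?
\item Can the shape of a graph alone, with no potential and no weak bonds, open a gap in the many-body spectrum?
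\end{itemize}
For the graphs studied below the answers are no, no, and yes. The mechanism is that a path with one leaf attached to each vertex does not transmit phase coherence, although it conducts electricity exactly as the bare path does.

\textbf{Notations.} The letters $c,C$ stand for positive constants whose values may vary. They never depend on the volume or the temperature. Subsets of $\Z^d$ are regarded as graphs with nearest-neighbor edges, and $\dist$ is the graph distance. For $P\subset\Z^d$ and $U\subset\{0,\dots,b-1\}^d$ we put $P*U=\{bz+u:z\in P,\ u\in U\}$.

\subsection{Carpets and their graphs}

Fix $l\geq3$ and a pattern $P_1\subsetneq\{0,\dots,l-1\}^d$ with $m$ points. Put $P_{j+1}=P_1*P_j=P_j*P_1$ and $F_j=l^{-j}(P_j+[0,1]^d)$. The carpet is $F=\bigcap_jF_j$. Following~\cite{BB99}, it is a \emph{generalized Sierpinski carpet (GSC)} if:
\begin{enumerate}
\item[(H1)] $P_1$ is invariant under the symmetries of the cube;
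\item[(H2)] $P_1$ is connected and meets two opposite faces of the cube;
\item[(H3)] the intersection of $P_1$ with any box whose sides have one or two points is connected or empty;
\item[(H4)] $P_1$ contains the border $\{0,\dots,l-1\}\times\{0\}^{d-1}$.
\end{enumerate}
We call $P_j$ the \emph{cell graph} of level $j$. Identifying each $P_j$ with one of its $m$ copies in $P_{j+1}$ (for a GSC, the copy at the origin) produces an infinite graph $P_\infty$. Let $R_j$ be the resistance between opposite faces of $l^jF_j$, and set
\[
\rho=\limsup_{j\to\infty}R_j^{1/j},\qquad d_s=\frac{2\log m}{\log(\rho m)}.
\]
For a GSC these are the usual resistance scale factor and spectral dimension, and $P_\infty$ is transient if and only if $d_s>2$~\cite{BB99,BBgraph,McG}.

\subsection{Statement of the problem}

Let $G=(V,E)$ be a finite graph. Let $a_v^\dagger,a_v$ be the hardcore creation and annihilation operators on $(\mathbb C^2)^{\otimes V}$, and let $X_v=a_v+a_v^\dagger$ and $Y_v=i(a_v-a_v^\dagger)$ be the first two Pauli matrices at $v$. In suitable units the Hamiltonian is
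\begin{equation}\label{eq:H}
H_{G,\mu}=-2\sum_{uv\in E}(a_u^\dagger a_v+a_v^\dagger a_u)-\mu\sum_{v\in V}a_v^\dagger a_v .
\end{equation}
Half-filling corresponds to $\mu=0$, where $H_G:=H_{G,0}=-\sum_{uv\in E}(X_uX_v+Y_uY_v)$. We write $\omega_{\beta,\mu}$ for the Gibbs state of $H_{G,\mu}$, and $\omega^h_\beta$ for that of $H_G-h\sum_vX_v$. The two order parameters are
\[
\kappa(G,\beta)=\frac1{|V|^2}\sum_{x,y\in V}\omega_{\beta,0}(a_x^\dagger a_y),\qquad
M(G,\beta,h)=\frac1{|V|}\sum_{v\in V}\omega_\beta^h(X_v).
\]
The fraction of particles in the constant orbital is $2\kappa$. A sequence of graphs $G_j$ has \emph{long-range order} if $\liminf_j\kappa(G_j,\beta)>0$. It has \emph{spontaneous magnetization} if $\lim_{h\downarrow0}\liminf_jM(G_j,\beta,h)>0$. The problem is to decide whether transience implies one of these for large $\beta$.

\subsection{Methodology}

Since all couplings in \eqref{eq:H} are equal, there is no parameter in which to expand. We compare with a critical model instead. If the $YY$ terms along the backbone of a comb are deleted, correlations can only increase, and what remains is exactly the \emph{critical} transverse-field Ising chain. We then show that the deleted terms lower the correlations strictly. The first step resembles the comparison of rotors with Ising spins in~\cite{AS}. The second is in the spirit of essential enhancements~\cite{AG}, and uses a fermionic observable away from criticality, as in~\cite{BDC}.

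To pass from one comb to a network, we represent worldlines by perfect matchings and exchange alternating paths. This is a classical device for dimers (see~\cite{HL}), and a matching representation of XY ferromagnets appears in~\cite{BG}. It gives a version of the Simon--Lieb inequality~\cite{Simon,Lieb}, as well as a comparison between the neutral gap and the charge gap. Inserting long chains into the edges of a graph in order to prove a gap was done for AKLT models in~\cite{ALLNY}.

\subsection{Main results}

\begin{itemize}
\item \underline{A geometric Mott insulator (Section~\ref{sec:network}).} Join finite graphs of bounded size, each having a perfect matching, by sufficiently long combs. On any such network,
\[
0\leq\omega_{\beta,\mu}(a_x^\dagger a_y)\leq Ce^{-c\dist(x,y)},\qquad M(G,\beta,h)\leq Ch
\]
for all $\beta,h>0$ and all small $|\mu|$. The ground state is unique and has a uniform spectral gap (Theorem~\ref{thm:main}). In particular the XY comb with equal couplings is gapped (Corollary~\ref{cor:comb}).

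\item \underline{Every carpet has an insulating discretization (Section~\ref{sec:carpet}).} There is a symmetric block $U$, depending only on $d$, such that these conclusions hold on $P_j*U$ for every GSC. The graph $P_\infty*U$ is transient whenever $d_s>2$ (Theorem~\ref{thm:every}).

\item \underline{Cell graphs (Section~\ref{sec:carpet}).} For $d\geq3$ there are carpets satisfying (H1)--(H3), with $d_s$ arbitrarily close to $d$, whose cell graphs are transient and insulating. There are also GSCs, with $d_s$ arbitrarily close to $d$, for which $\limsup_j\sup_\beta\kappa(P_j,\beta)$ is arbitrarily small (Theorem~\ref{thm:cell}).
\end{itemize}

So Chen's question has a negative answer if one allows either a symmetric subdivision of the cells or a carpet without (H4). We do not settle its narrowest reading, which concerns the undivided cell graph of a carpet satisfying (H4). Section~\ref{sec:open} explains the obstruction.

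For comparison, here is the closest earlier work.
\begin{itemize}
\item On $\Z^d$, reflection positivity gives long-range order at low temperature for $d\geq3$~\cite{DLS}, and in the ground state for $d\geq2$~\cite{KLS}. A strong staggered potential turns the gas into a Mott insulator~\cite{ALSSY}.
\item A Mott phase without a potential was found on the two-leg ladder by numerical and field-theoretic methods~\cite{CLRS}. The comb is an XY version of Doniach's Kondo necklace~\cite{Doniach}. Numerical results on Sierpinski gaskets are in~\cite{CPBKB}.
\item Gaps for the spin-one Heisenberg chain, and for several other chains and ladders, have recently been obtained with computer assistance~\cite{OAI,Lu}. In a symmetry-breaking field a gap follows from the Lee--Yang property~\cite{RT}. We know of no earlier proof for the comb with equal couplings and no field.
\end{itemize}

Section~\ref{sec:known} collects the known facts that we need. Sections~\ref{sec:comb} and~\ref{sec:spider} treat one comb and one junction of combs. Section~\ref{sec:switch} proves the switching inequalities, which hold on arbitrary graphs. The main theorems follow in Sections~\ref{sec:network} and~\ref{sec:carpet}, and Section~\ref{sec:open} poses two problems.

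\section{Established results on the XY model}\label{sec:known}

In manipulating $X_v$ and $Y_v$ we use only that they are anticommuting involutions, commuting with the operators at other sites. After a rotation we may therefore take them to be real symmetric matrices.

\subsection{Ginibre inequalities}

Write $X_A=\prod_{v\in A}X_v$ and $Y_A=\prod_{v\in A}Y_v$. A Hamiltonian is \emph{ferromagnetic} if it has the form $-\sum_A(J^X_AX_A+J^Y_AY_A)$ with nonnegative couplings. The \emph{strings} $X_CY_D$, $C,D\subset V$, form an orthogonal basis of the matrix algebra. Let $\cC$ be the cone of their nonnegative combinations. If $Q$ is a self-adjoint string, then $\Tr(QM)\geq0$ for $M\in\cC$. Each of the maps
\begin{equation}\label{eq:cone}
M\mapsto X_AM\pm MX_A,\qquad M\mapsto MY_A\pm Y_AM
\end{equation}
sends a string to zero or to twice a string, and so preserves $\cC$.

For ferromagnetic $H_1,\dots,H_r$ consider the time-dependent correlation
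\begin{equation}\label{eq:corr}
\Tr(O_1e^{-H_1}\cdots O_re^{-H_r})\big/\Tr(e^{-H_1}\cdots e^{-H_r}).
\end{equation}
The denominator is positive, since in a suitable eigenbasis of the $X_v$ each factor has nonnegative entries and a positive diagonal. The following inequalities are due to Ginibre~\cite{Gin}, Gallavotti~\cite{Gal}, and Benassi, Lees and Ueltschi~\cite{BLU}. We recall the argument because we need time-dependent couplings.

\begin{proposition}\label{prop:gin}
\begin{enumerate}
\item[(a)] If $H$ is ferromagnetic, then $M\mapsto e^{-H/2}Me^{-H/2}$ preserves $\cC$. In particular $e^{-H}\in\cC$.
\item[(b)] If every $O_i$ has the form $X_A$, then \eqref{eq:corr} is nondecreasing in the $X$-couplings and nonincreasing in the $Y$-couplings of each $H_i$. The same holds with $X$ and $Y$ exchanged.
\item[(c)] For insertions at a single time, $\langle Y_AY_B\rangle\geq\langle Y_A\rangle\langle Y_B\rangle$ and $\langle Y_A\rangle\geq0$.
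\end{enumerate}
\end{proposition}

\begin{proof}
Let $H_i'$ have larger $X$-couplings and smaller $Y$-couplings than $H_i$. The map $M\mapsto-H_i'M-MH_i$ is a nonnegative combination of the maps \eqref{eq:cone}. Hence its exponential $\Phi_i(M)=e^{-H_i'}Me^{-H_i}$ has a nonnegative matrix in the basis of strings. This gives (a).

Let $L_O$ and $R_O$ denote left and right multiplication by $O$. By \eqref{eq:cone}, $L_{X_A}\geq|R_{X_A}|$ entrywise. So the trace of $L_{O_1}\Phi_1\cdots L_{O_r}\Phi_r$ is at least that of $R_{O_1}\Phi_1\cdots R_{O_r}\Phi_r$. The trace of the map $M\mapsto PMQ$ is $\Tr P\,\Tr Q$, and reversing a product of symmetric matrices preserves its trace. This proves (b). For (c), take $H_i'=H_i$ and insert the nonnegative matrices $(R_{Y_A}-L_{Y_A})(R_{Y_B}-L_{Y_B})$ and $R_{Y_A}$.
\end{proof}

We use two limiting cases. To \emph{freeze} a set of sites is to add an $X$-field on it and let the strength tend to infinity. This replaces $X_v$ by $1$ on the set and deletes the $Y$-terms that touch it~\cite[Section 2]{BLU}. Next, let $|+\rangle$ be the unit vector with all $X_v=1$. Its projection is the limit of $e^{\eta\sum_v(X_v-1)}$ as $\eta\to\infty$. Hence (b) and (c) also apply to the states
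\[
\nu_T(O)=\langle+|e^{-TH}Oe^{-TH}|+\rangle\big/\langle+|e^{-2TH}|+\rangle .
\]

\subsection{The critical Ising chain}

Let $I_n=-\sum_{j=1}^nY_j-\sum_{j=1}^{n-1}X_jX_{j+1}-X_n$. The Jordan--Wigner transformation~\cite{LSM,Pfeuty} turns $I_n$ into a uniform chain of $2n+1$ Majorana operators, with one-particle energies $4\cos\frac{\pi j}{2n+2}$, $1\leq j\leq n$. Thus the ground state is unique, and the gap is $4\sin\frac\pi{2n+2}\geq\frac4{n+1}$.

\begin{lemma}\label{lem:ising}
For $H=I_n$, $T=n^2$ and $n$ large, $\nu_T(Y_1\cdots Y_n)\geq\frac12(n+1)^{-1/2}$.
\end{lemma}

\begin{proof}
Put $\gamma_j=Y_1\cdots Y_{j-1}X_j$ for $j\leq n$, and $\gamma_{n+1}=Y_1\cdots Y_n$. These are anticommuting involutions, so $\Psi=\sum_j\gamma_j$ satisfies $\Psi^2=n+1$. With the convention $X_{n+1}=1$ we have $[Y_j,\Psi]=-[X_jX_{j+1},\Psi]$, so $\Psi$ commutes with $I_n$. The ground-state projection lies in $\cC$, so $\Psi=+\sqrt{n+1}$ in the ground state. The identity $\langle[I_n,X_jY_1\cdots Y_j]\rangle=0$ says that $\langle\gamma_j\rangle=\langle\gamma_{j+1}\rangle$. Hence $\langle\gamma_{n+1}\rangle=(n+1)^{-1/2}$ in the ground state.

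The squared overlap of the ground state with $|+\rangle$ is $2^{-n}\sum_A\langle X_A\rangle\geq2^{-n}$. So $\nu_T$ differs from the ground state by at most $C2^{n/2}e^{-4T/(n+1)}\leq Ce^{-n}$ in norm.
\end{proof}

\subsection{The Lee--Yang theorem}

Suzuki and Fisher~\cite{SF} proved that all zeros of $Z(h)=\Tr e^{-\beta(H_G-h\sum_vX_v)}$ are purely imaginary. Since $Z$ is even and of exponential type, $Z(h)=Z(0)\prod_i(1+h^2/t_i^2)$ with real $t_i$. Consequently
\begin{equation}\label{eq:LY}
0\leq(\log Z)'(h)\leq h\,(\log Z)''(0),\qquad h\geq0 .
\end{equation}

\section{Decay of magnetization along a comb}\label{sec:comb}

The \emph{comb} $\mathsf K_n$ consists of a path $b_1,\dots,b_n$, its backbone, and a leaf $t_j$ attached to each $b_j$. In this section
\[
H=H_{\mathsf K_n}-X_{b_n},
\]
and $\langle\cdot\rangle$ is the Gibbs state of $H$ at inverse temperature $\beta$. By a \emph{term} we mean one of the operators $X_uX_v$, $Y_uY_v$, $X_{b_n}$ occurring in $-H$.

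\begin{theorem}\label{thm:comb}
Let $\delta_n=\sup_{\beta>0}\langle X_{b_1}\rangle$. For every $r>0$ there is $C_r$ such that $\delta_n\leq C_rn^{-r}$.
\end{theorem}

The proof rests on the fact that multiplying a string by a commuting term cannot make its expectation much smaller.

\begin{lemma}\label{lem:energy}
For each $\eta>0$ there is $c>0$ with the following property. If $\beta\geq1$, $Q$ is a self-adjoint string, and $g$ is a term commuting with $Q$, then $\langle gQ\rangle\geq c\langle Q\rangle^{1+\eta}$. The constant does not depend on $n$, $Q$ or $g$.
\end{lemma}

\begin{proof}
Note that $gQ=Qg$ is again a self-adjoint string. We may assume $w:=\langle Q\rangle>0$. Let $-H_0$ be the sum of the terms commuting with $g$, including $g$ itself, and define
\[
\varrho_s=\frac{e^{-sH_0/2}e^{-(\beta-s)H}e^{-sH_0/2}}{\Tr e^{-\beta H}},\qquad f(s)=\Tr(Q\varrho_s).
\]
The maps $\mathcal TM=-\frac12(HM+MH)$ and $\mathcal T_0M=-\frac12(H_0M+MH_0)$ preserve $\cC$, and so does their difference. By the power series, $e^{s\mathcal T}-e^{s\mathcal T_0}$ preserves $\cC$ for $s\geq0$. Hence both $\varrho_s$ and $\varrho_0-\varrho_s$ lie in $\cC$ for $0\leq s\leq1$. In particular $0\leq f(s)\leq f(0)=w$.

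Since $g$ commutes with $H_0$, we can write $\varrho_s=e^{sg/2}Me^{sg/2}$ with $M\in\cC$. Put $\alpha=\Tr(QM)\geq0$ and $\alpha'=\Tr(gQM)\geq0$. Then $f(s)=\alpha\cosh s+\alpha'\sinh s$, and
\begin{equation}\label{eq:tanh}
\langle gQ\rangle\geq\Tr(gQ\varrho_s)=\alpha\sinh s+\alpha'\cosh s\geq f(s)\tanh s .
\end{equation}

It remains to show that $f$ does not drop too quickly. We have $f(s)=\langle B(\bar s)^*QB(s)\rangle$, where $B(s)=e^{-sH_0/2}e^{sH/2}$ solves
\[
B'(s)=\tfrac12B(s)\,e^{-sH/2}(H-H_0)e^{sH/2}.
\]
Each term acts on at most two sites, and each site belongs to at most eight terms. So $H-H_0$ involves at most sixteen terms, and the $j$-fold commutator of $H$ with any term $g'$ has norm at most $16^j(j+1)!$. For complex $|s|\leq\frac1{16}$ this gives
\[
\|e^{-sH/2}g'e^{sH/2}\|\leq(1-8|s|)^{-2}\leq4,\qquad \|B(s)\|\leq e^{32|s|}\leq e^2 .
\]
Thus the entire function $f$ is bounded by $e^4$ on this disc. By Cauchy's estimates, $|f^{(p)}|\leq C_p$ on $[0,\frac1{32}]$.

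Choose an integer $p\geq\max(2,1/\eta)$. The interpolation inequality for derivatives on an interval~\cite[Chapter 2]{DL} states that
\[
\|f'\|_\infty\leq C_p\bigl(t^{-1}\|f\|_\infty+t^{p-1}\|f^{(p)}\|_\infty\bigr)\quad\text{on }[0,\tfrac1{32}],\qquad 0<t\leq\tfrac1{32}.
\]
Taking $t=w^{1/p}/32$ gives $\|f'\|_\infty\leq Cw^{1-1/p}$. Hence $f(s)\geq w/2$ at $s=cw^{1/p}$, and \eqref{eq:tanh} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comb}]
If $\beta\leq1$, delete all $Y$-terms. Proposition~\ref{prop:gin}(b) bounds $\langle X_{b_1}\rangle$ by its value in a classical Ising model, which is $(\tanh\beta)^n$.

Now let $\beta\geq1$. Define
\[
D_j=\{b_i,t_i:i<j\},\qquad u_j=\langle X_{b_j}Y_{D_j}\rangle\in[0,1],
\]
so that $u_1=\langle X_{b_1}\rangle$. For $j\leq n-1$ consider $O=X_{b_j}Y_{D_{j+1}}$. The only $X$-term that anticommutes with $O$ is $X_{b_j}X_{b_{j+1}}$. The $Y$-terms that do so are those containing $b_j$. Therefore $\langle[H,O]\rangle=0$ reads
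\begin{equation}\label{eq:identity}
u_{j+1}=\sum_{v\sim b_j}\bigl\langle X_{b_j}Y_{D_{j+1}\triangle\{b_j,v\}}\bigr\rangle .
\end{equation}
Every summand is nonnegative by Proposition~\ref{prop:gin}(a), and the summand $v=t_j$ equals $u_j$. So $u_j\leq u_{j+1}$.

For $j\geq2$ we bound the summand $v=b_{j-1}$ from below. Put $D'=D_{j+1}\setminus\{b_{j-1},b_j\}$. In
\[
X_{b_{j+1}}Y_{D_{j+1}}\ \xrightarrow{\ Y_{b_{j-1}}Y_{b_j}\ }\ X_{b_{j+1}}Y_{D'}\ \xrightarrow{\ X_{b_j}X_{b_{j+1}}\ }\ X_{b_j}Y_{D'},
\]
each arrow multiplies a self-adjoint string by a term that commutes with it. Two applications of Lemma~\ref{lem:energy} show that for every $\eta>0$ there is $c>0$ with
\[
u_j\leq u_{j+1}-c\,u_{j+1}^{1+\eta},\qquad 2\leq j\leq n-1 .
\]
If $u_1>0$, this implies $u_j^{-\eta}\geq u_{j+1}^{-\eta}+c\eta$. Hence $u_1\leq u_2\leq(c\eta(n-2))^{-1/\eta}$, and we take $\eta=1/r$.
\end{proof}

\begin{remark}
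On a bare path, deleting every second $YY$ term also leaves the critical Ising chain. But for the path the Jordan--Wigner strings satisfy the analog of \eqref{eq:identity} with a single summand, and nothing is gained. This agrees with the fact that the XY chain is gapless.
\end{remark}

\section{Susceptibility of a junction of combs}\label{sec:spider}

For a finite graph $G$ and $0\leq\tau\leq\beta$, define
\[
g_G(x,y;\tau)=\frac{\Tr\bigl(e^{-(\beta-\tau)H_{G,\mu}}a_ye^{-\tau H_{G,\mu}}a_x^\dagger\bigr)}{\Tr e^{-\beta H_{G,\mu}}},\qquad
\chi_G(x,y)=\int_0^\beta g_G(x,y;\tau)\,d\tau,
\]
and $\bar g_G(x,y)=\sup_\tau g_G(x,y;\tau)$. All the matrices involved are nonnegative in the occupation basis, so $g_G\geq0$. H\"older's inequality gives $g_G\leq1$. Let $\Gamma_G$ be defined like $g_G$, with $X_y,X_x$ in place of $a_y,a_x^\dagger$. By conservation of the particle number,
\begin{equation}\label{eq:Gamma}
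\Gamma_G(x,y;\tau)=g_G(x,y;\tau)+g_G(y,x;\beta-\tau).
\end{equation}

\begin{definition}
A \emph{$k$-hub} is a connected graph which has at most $k$ vertices and has a perfect matching. A \emph{$(k,n)$-spider} consists of a $k$-hub and at most $k$ copies of $\mathsf K_n$, each attached to the hub by a single edge at $b_n$. The vertices $b_1$ are its \emph{tips}.
\end{definition}

Theorem~\ref{thm:comb} controls correlations across a comb at any one time. To integrate over time we also need the following bound, which is where the perfect matching is used.

\begin{lemma}\label{lem:time}
Let $\mu=0$. There are constants depending only on $k$ such that, for $n$ large, every $(k,n)$-spider $S$ satisfies
\[
\Gamma_S(x,y;\tau)\leq C\exp\bigl(-c\,n^{-2-k/2}\min(\tau,\beta-\tau)\bigr)\qquad\text{for all }x,y\in S.
\]
\end{lemma}

\begin{proof}
Let $T=n^2$, and let $\nu_T$ be the state associated with $H_S$. Partition $S$ into its combs and the matched pairs of its hub. By Proposition~\ref{prop:gin}(c), $\nu_T(Y_S)\geq\prod_A\nu_T(Y_A)$, the product being over the parts.

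If $A$ is a comb, freeze its complement and delete the $Y$-terms on its backbone. This can only decrease $\nu_T(Y_A)$. The new Hamiltonian commutes with every $X_{b_j}X_{t_j}$, and these operators equal $1$ on $|+\rangle$. On the subspace where they all equal $1$, put $X_j=X_{b_j}$ and $Y_j=Y_{b_j}Y_{t_j}$. The Hamiltonian becomes $I_n$ plus a constant, and $Y_A=Y_1\cdots Y_n$. So $\nu_T(Y_A)\geq cn^{-1/2}$ by Lemma~\ref{lem:ising}.

If $A$ is a matched pair, freezing its complement leads in the same way to a single spin with Hamiltonian $-Y-hX$, where $h\leq4k$ is an integer. For this spin $\nu_T(Y)\to(1+h^2)^{-1/2}$ as $T\to\infty$. Altogether,
\begin{equation}\label{eq:flip}
\nu_T(Y_S)\geq cn^{-k/2}.
\end{equation}

Let $\phi_\pm=2^{-1/2}(1\pm Y_S)|+\rangle$. The projection $\Pi$ onto their span is the limit of $e^{\eta\sum_{u,v}(X_uX_v-1)}$ as $\eta\to\infty$. By Proposition~\ref{prop:gin}(b), inserting $\Pi$ at any times, in both numerator and denominator, can only increase $\Gamma_S$. Cut each of $[0,\tau]$ and $[\tau,\beta]$ into intervals of length $2T$ and one shorter interval, and insert $\Pi$ at all endpoints.

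Each $X_v$ exchanges $\phi_+$ and $\phi_-$. Since $Y_S$ commutes with $H_S$, the operator $\Pi e^{-2sH_S}\Pi$ is diagonal in this basis, and the ratio of its entries is
\[
\frac{\langle\phi_-,e^{-2sH_S}\phi_-\rangle}{\langle\phi_+,e^{-2sH_S}\phi_+\rangle}=\frac{1-\nu_s(Y_S)}{1+\nu_s(Y_S)}\in[0,1].
\]
Let $r_1,r_2$ be the products of these ratios over $[0,\tau]$ and over $[\tau,\beta]$. We obtain $\Gamma_S\leq(r_1+r_2)/(1+r_1r_2)\leq r_1+r_2$. By \eqref{eq:flip}, each interval of length $2T$ contributes a factor at most $1-cn^{-k/2}$.
\end{proof}

\begin{proposition}\label{prop:spider}
Let $\mu=0$ and fix $k$. As $n\to\infty$, $\chi_S(x,u)\to0$ uniformly over $\beta>0$, over $(k,n)$-spiders $S$, over $x$ in the hub, and over tips $u$.
\end{proposition}

\begin{proof}
Freezing the complement of the comb that contains $u$ gives $\Gamma_S(x,u;\tau)\leq\delta_n$. Take the geometric mean of this bound and that of Lemma~\ref{lem:time}, and integrate. By \eqref{eq:Gamma}, $\chi_S(x,u)\leq Cn^{2+k/2}\delta_n^{1/2}$, which tends to zero by Theorem~\ref{thm:comb}.
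\end{proof}

\section{Switching inequalities for the hardcore Bose gas}\label{sec:switch}

Here $G=(V,E)$ is an arbitrary finite graph, with adjacency matrix $\mathsf A$.

\subsection{Worldlines as perfect matchings}

Let $L$ be a large integer, $\epsilon=\beta/L$, and $K=e^{\epsilon\mu}I+2\epsilon\mathsf A$. For $\xi,\xi'\subset V$, let $\mathsf T(\xi,\xi')$ be the permanent of the $\xi\times\xi'$ submatrix of $K$ if $|\xi|=|\xi'|$, and zero otherwise. In the occupation basis, $\mathsf T=1-\epsilon H_{G,\mu}+O(\epsilon^2)$.

Form a bipartite graph with two vertices, $p^{\rm in}$ and $p^{\rm out}$, for each $p\in V\times\Z/L\Z$. Join $(u,t)^{\rm out}$ to $(v,t+1)^{\rm in}$ by an edge of weight $K_{uv}$. Join $p^{\rm out}$ to $p^{\rm in}$ by an edge of weight $1$; using this edge means that $p$ is unoccupied. The total weight of the perfect matchings is $\mathcal Z=\Tr\mathsf T^L$. For $p=(x,0)$ and $q=(y,t)$ with $0\leq t<L$, the total weight of the matchings that miss exactly $p^{\rm in}$ and $q^{\rm out}$ is
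\[
\mathcal Z_{pq}=\Tr(\mathsf T^{L-t}a_y\mathsf T^ta_x^\dagger).
\]
Thus $\mathcal Z_{pq}/\mathcal Z-g_G(x,y;\epsilon t)\to0$ as $L\to\infty$, uniformly in $t$.

The union of two matchings consists of doubled edges, alternating cycles and alternating paths. To \emph{switch} a path is to move each of its edges to the other matching. This preserves the product of the two weights.

\subsection{A Simon--Lieb inequality}

For $S\subset V$, let $\partial S$ be the set of pairs $(u,v)$ with $uv\in E$, $u\in S$ and $v\notin S$. Quantities with subscript $S$ refer to the induced subgraph, and are zero if an argument lies outside $S$.

\begin{proposition}\label{prop:SL}
For all $\beta$, $\mu$, $x\in S$ and $y\in V$,
\begin{align}
\chi_G(x,y)&\leq\chi_S(x,y)+2\sum_{(u,v)\in\partial S}\chi_S(x,u)\,\chi_G(v,y),\label{eq:SL1}\\
\bar g_G(x,y)&\leq\bar g_S(x,y)+2\sum_{(u,v)\in\partial S}\chi_S(x,u)\,\bar g_G(v,y).\label{eq:SL2}
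\end{align}
\end{proposition}

\begin{proof}
Call an edge of the bipartite graph a \emph{cut edge} if it describes a hop between $S$ and $V\setminus S$. A prime will indicate that all cut edges have been removed. Take a pair $(\pi,\pi')$ of matchings contributing to $\mathcal Z_{pq}\mathcal Z'$. Their union contains an alternating path from $p^{\rm in}$ to $q^{\rm out}$. It traverses each of its $\pi$-edges from an out-vertex to an in-vertex.

If the path has no cut edge, switch it. The result contributes to $\mathcal Z\mathcal Z'_{pq}$. Otherwise let $i^{\rm out}j^{\rm in}$ be its first cut edge, which belongs to $\pi$. Remove this edge and switch the part of the path from $p^{\rm in}$ to $i^{\rm out}$. The result contributes to $\mathcal Z_{jq}\mathcal Z'_{pi}$. In both cases the switched path is the component of $p^{\rm in}$ in the new union. So the operation is injective once $i,j$ are recorded, and
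\[
\frac{\mathcal Z_{pq}}{\mathcal Z}\leq\frac{\mathcal Z'_{pq}}{\mathcal Z'}+\sum_{\text{cut edges }i^{\rm out}j^{\rm in}}\frac{\mathcal Z'_{pi}}{\mathcal Z'}\,2\epsilon\,\frac{\mathcal Z_{jq}}{\mathcal Z}.
\]
In the primed system $S$ and its complement are decoupled, and each conserves its own particle number. So the primed ratios are those of $S$. Sum with weight $\epsilon$, or maximize, over the time coordinate of $q$, and let $L\to\infty$.
\end{proof}

\subsection{The neutral gap dominates the charge gap}

Suppose $G$ is connected. Let $E_N$ and $E_N'$ be the lowest two eigenvalues of $H_G$ in the $N$-particle sector. By the Perron--Frobenius theorem, $E_N$ is simple and has a strictly positive eigenvector $\psi_N$. Particle--hole symmetry gives $E_N=E_{|V|-N}$.

\begin{proposition}\label{prop:gap}
For $1\leq N\leq|V|-1$,
\[
0\leq E_{N+1}+E_{N-1}-2E_N\leq E_N'-E_N .
\]
\end{proposition}

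\begin{proof}
Take $\mu=0$ and cut the time circle open. Keep the out-vertices at times $0,\dots,L-1$ and the in-vertices at times $1,\dots,L$. Then $\mathsf T^L(\xi,\xi')$ is the weight of the matchings which cover all vertices at intermediate times, cover exactly $\xi$ at time $0$, and cover exactly $\xi'$ at time $L$. Let $\Sigma_N$ be the sum of these weights over $|\xi|=|\xi'|=N$. After the limit $L\to\infty$, $\Sigma_N$ is comparable to $e^{-\beta E_N}$, with constants independent of $\beta$.

Superpose two matchings with boundary data $(\xi,\xi')$ and $(\zeta,\zeta')$. The alternating paths end at the points of $\xi\triangle\zeta$ at time $0$ and of $\xi'\triangle\zeta'$ at time $L$. A path with both ends at time $0$ has even length, so it joins $\xi\setminus\zeta$ to $\zeta\setminus\xi$. A \emph{crossing} path, from time $0$ to time $L$, has odd length. Switching it transfers one particle from one matching to the other.

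If $|\xi|=N+1$ and $|\zeta|=N-1$, some crossing path starts in $\xi\setminus\zeta$. Switch one such path and record its starting point. This shows $\Sigma_{N+1}\Sigma_{N-1}\leq|V|\,\Sigma_N^2$. Letting $L\to\infty$ and then $\beta\to\infty$ gives the first inequality.

Now let all four sets have size $N$. On pairs with no crossing path, switching all paths that end at time $L$ is a weight-preserving involution which exchanges $\xi'$ and $\zeta'$. Pairs with a crossing path have total weight at most $2|V|\,\Sigma_{N+1}\Sigma_{N-1}$, as one sees by switching such a path. Therefore
\[
\bigl|\mathsf T^L(\xi,\xi')\mathsf T^L(\zeta,\zeta')-\mathsf T^L(\xi,\zeta')\mathsf T^L(\zeta,\xi')\bigr|\leq2|V|\,\Sigma_{N+1}\Sigma_{N-1}.
\]
As $L\to\infty$ these minors become the entries of the second exterior power of $e^{-\beta H_G}$ in the $N$-particle sector. That operator has norm $e^{-\beta(E_N+E_N')}$. Letting $\beta\to\infty$ gives $E_N+E_N'\geq E_{N+1}+E_{N-1}$.
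\end{proof}

\begin{corollary}\label{cor:gap}
Let $G$ be connected, with $|V|=2N_0$, and let $\mu_0\geq0$. Suppose that for some $x$ and each $\mu\in[0,\mu_0]$, $\chi_G(x,x)$ stays bounded as $\beta\to\infty$. Then $\psi_{N_0}$ is the unique ground state of $H_{G,\mu}$ for $|\mu|\leq\mu_0$, and the spectral gap of $H_G$ exceeds $\mu_0$.
\end{corollary}

\begin{proof}
The sequence $E_N$ is convex and symmetric about $N_0$. So $\mu_*=E_{N_0+1}-E_{N_0}$ is nonnegative, and both $\psi_{N_0}$ and $\psi_{N_0+1}$ are ground states of $H_{G,\mu_*}$. Since $\langle\psi_{N_0+1},a_x^\dagger\psi_{N_0}\rangle>0$, the spectral representation shows that $\chi_G(x,x)$ grows linearly in $\beta$ at $\mu=\mu_*$. Hence $\mu_*>\mu_0$. Proposition~\ref{prop:gap} now gives $E_N-E_{N_0}\geq\mu_*|N-N_0|$ and $E'_{N_0}-E_{N_0}\geq2\mu_*$.
\end{proof}

\section{Hardcore Bose gas in comb networks}\label{sec:network}

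\begin{definition}
A \emph{$(k,n)$-network} is a graph assembled from disjoint $k$-hubs and copies of $\mathsf K_n$ as follows. For each comb, one edge joins $b_1$ to a hub and one edge joins $b_n$ to a different hub. No other edges are added, and at most $k$ combs are attached to any hub.
\end{definition}

A hub together with its attached combs induces a spider. The edges leaving this spider go from its tips to other hubs.

\begin{theorem}\label{thm:main}
For each $k$ there is $n_0(k)$ with the following property. For $n\geq n_0(k)$ there are $\mu_0,c,C>0$ such that on every finite connected $(k,n)$-network $G$:
\begin{enumerate}
\item[(i)] $0\leq\omega_{\beta,\mu}(a_x^\dagger a_y)\leq Ce^{-c\dist(x,y)}$ for all $\beta\in(0,\infty]$, $|\mu|\leq\mu_0$ and $x,y\in V$.
\item[(ii)] $0\leq M(G,\beta,h)\leq Ch$ for all $\beta,h>0$.
\item[(iii)] For $|\mu|\leq\mu_0$ the ground state of $H_{G,\mu}$ is unique and has exactly $|V|/2$ particles. The spectral gap of $H_G$ is at least $\mu_0$.
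\end{enumerate}
More generally, let $G$ be any finite graph, and suppose that removing $W\subset V$ leaves a $(k,n)$-network, connected or not. Then for $\beta,\mu$ as in (i),
\begin{equation}\label{eq:defect}
\omega_{\beta,\mu}(a_x^\dagger a_y)\leq Ce^{-c\dist(x,\,W\cup\{y\})}.
\end{equation}
\end{theorem}

\begin{proof}
Choose $n_0$ so that for $n\geq n_0$ Lemma~\ref{lem:time} applies and Proposition~\ref{prop:spider} gives $\chi_S(x,u)\leq1/(8k)$. Fix such an $n$. Up to isomorphism there are finitely many $(k,n)$-spiders.

We first allow $\mu\neq0$. By Lemma~\ref{lem:time} and Corollary~\ref{cor:gap} with $\mu_0=0$, each spider has a unique ground state. For $\mu$ in a small interval $[-\mu_1,\mu_1]$, the operator $H_{S,\mu}$ has the same ground state and a gap bounded below. Choose eigenvectors $|i\rangle$ independent of $\mu$, and shift the eigenvalues $\lambda_i(\mu)$ so that $\lambda_0=0$. Then
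\[
\chi_S(x,y)=\Bigl(\sum_ie^{-\beta\lambda_i}\Bigr)^{-1}\sum_{i,j}\langle i|a_y|j\rangle\langle j|a_x^\dagger|i\rangle\int_0^\beta e^{-(\beta-\tau)\lambda_i-\tau\lambda_j}\,d\tau ,
\]
and the summand $i=j=0$ vanishes. So $\chi_S$ extends continuously to the compact set of $(\beta,\mu)\in[0,\infty]\times[-\mu_1,\mu_1]$. Hence there is $\mu_0>0$ such that for all spiders, all $\beta$ and all $|\mu|\leq\mu_0$,
\begin{equation}\label{eq:criterion}
\sum_{y\in S}\chi_S(x,y)\leq C\quad(x\in S),\qquad\quad 2\sum_{\text{tips }u}\chi_S(x,u)\leq\frac12\quad(x\text{ in the hub}).
\end{equation}

Next we prove \eqref{eq:defect}, which contains (i). Put $\ell=2(n+k+1)$ and suppose $\dist(x,W\cup\{y\})>\ell$. A spider $S$ containing $x$ then does not contain $y$ and has no neighbor in $W$. By \eqref{eq:SL2} and \eqref{eq:criterion},
\[
\bar g_G(x,y)\leq\theta\max_v\bar g_G(v,y),
\]
where $v$ ranges over the hub vertices within distance $\ell$ of $x$. Here $\theta=\frac12$ if $x$ is in a hub, and $\theta=2C$ otherwise. Every step after the first starts in a hub. Iterating, and using $\bar g_G\leq1$, gives the required bound for $\bar g_G$. For $x\neq y$ we have $\omega_{\beta,\mu}(a_x^\dagger a_y)=g_G(x,y;0)$. The case $x=y$ is trivial, and $\beta=\infty$ is a limit.

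Now take $W=\emptyset$, and let $\chi_*$ be the maximum of $\sum_y\chi_G(x,y)$ over hub vertices $x$. It is finite for $\beta<\infty$. By \eqref{eq:SL1} and \eqref{eq:criterion}, $\chi_*\leq C+\frac12\chi_*$. One more application of \eqref{eq:SL1} gives
\[
\sum_{y\in V}\chi_G(x,y)\leq C\qquad\text{for all }x\in V,\ \beta>0,\ |\mu|\leq\mu_0 .
\]
So (iii) follows from Corollary~\ref{cor:gap}. Finally, $(\log Z)'(h)=\beta|V|M(G,\beta,h)$, and Duhamel's formula with \eqref{eq:Gamma} gives $(\log Z)''(0)=2\beta\sum_{x,y}\chi_G(x,y)$. Thus (ii) follows from \eqref{eq:LY}.
\end{proof}

We call a family of finite graphs \emph{insulating} if (i)--(iii) hold with common constants. For subgraphs of $\Z^d$, (i) implies $\omega_{\beta,\mu}\bigl((\sum_vX_v)^2\bigr)\leq C|V|$ and $\kappa\leq C/|V|$. Such a family has neither long-range order nor spontaneous magnetization at any temperature. This remains so if magnetization is measured by $|V|^{-1}\omega_{\beta,\mu}(|\sum_vX_v|)$ as $\mu\to0$, as in~\cite{Chen}.

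\begin{corollary}\label{cor:comb}
The combs $\mathsf K_L$, for all sufficiently large $L$, form an insulating family.
\end{corollary}

\begin{proof}
Let $n=n_0(4)$. Every sufficiently long comb can be cut into copies of $\mathsf K_n$ alternating with hubs $\mathsf K_1$ or $\mathsf K_2$, with a hub at each end.
\end{proof}

\section{Hardcore Bose gas in Sierpinski carpets}\label{sec:carpet}

\subsection{A symmetric insulating block}

Fix $d\geq2$ and put
\[
k=(8d)^d+2^{d+1}d!,\qquad n=n_0(k),\qquad b=2(4d+n+4).
\]
By a translation, identify $\{0,\dots,b-1\}^d$ with $\{z\in(\Z+\frac12)^d:\|z\|_\infty<b/2\}$. The \emph{core} is the cube $\{\|z\|_\infty<4d\}$. Let $c_i=4i-\frac{11}2$ for $2\leq i\leq d$, and consider the $n+4$ sites
\[
(s,c_2,\dots,c_d),\qquad 4d<s<b/2,
\]
which run from the core to a face of the box. To each of them, except the first two and the last two, attach a leaf $(s,c_2\pm1,c_3,\dots,c_d)$, with the sign alternating in $s$. We call this set a \emph{wire}. The block $U$ is the union of the core and the $2^dd!$ images of the wire under the symmetries of the cube.

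The numbers $\pm c_2,\dots,\pm c_d$ are at mutual distance at least $4$, and $c_d+1<4d-4$. So distinct wires are at $\ell^\infty$-distance at least $2$. Within a wire no two leaves are adjacent. By reflection symmetry, the wires of two adjacent blocks meet end to end.

\begin{lemma}\label{lem:block}
For every finite $P\subset\Z^d$, the graph $P*U$ is a $(k,n)$-network. It is connected if $P$ is.
\end{lemma}

\begin{proof}
Each core, together with the first two sites of all its wires, is a hub with $k$ vertices. It has a perfect matching because the core has even side. The last two sites of a wire, together with their mirror images in the adjacent block if that block is present, form a path with two or four vertices. This is also a hub. What remains of each wire is a copy of $\mathsf K_n$ joining a hub of the first kind to one of the second.
\end{proof}

\begin{theorem}\label{thm:every}
Let $F\subset\mathbb R^d$ be any GSC, and let $G_j=P_j*U$. Each $G_j$ has the full symmetry of the cube, $G_{j+1}=P_1*G_j$, and $(bl^j)^{-1}G_j\to F$ in the Hausdorff metric. The graph $P_\infty*U$ is transient if and only if $d_s(F)>2$. Whatever the value of $d_s$, the family $\{G_j\}$ is insulating.
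\end{theorem}

\begin{proof}
The first assertions hold by construction. Collapsing each block to a point is a rough isometry from $P_\infty*U$ to $P_\infty$, and rough isometries of bounded-degree graphs preserve transience~\cite[Chapter 2]{LP}. The last assertion follows from Lemma~\ref{lem:block} and Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The same argument applies to boxes and tori in the periodic graph $\Z^3*U$, which is roughly isometric to $\Z^3$. In view of~\cite{DLS}, condensation of the half-filled hardcore gas is not invariant under rough isometries, even among periodic subgraphs of $\Z^3$ with cubic symmetry.
\end{remark}

\subsection{Cell graphs of large spectral dimension}

We now build the block into the pattern itself. To check transience without (H4), we use flows along straight lines and reflect them in diagonal hyperplanes, a device familiar from resistance estimates on carpets~\cite{McG}. A \emph{row} of $P_j$ is a line of $l^j$ consecutive sites parallel to an axis and contained in $P_j$.

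\begin{lemma}\label{lem:rows}
Suppose $P_1$ satisfies (H1) and (H2), and has $w>l$ rows in each direction. Then $\rho\leq l/w$, and the effective resistance between any two vertices of $P_j$ is bounded uniformly in $j$. Consequently $P_\infty$ is transient, and the ideal Bose gas on $\{P_j\}$, with the graph Laplacian as Hamiltonian, has a finite critical density.
\end{lemma}

\begin{proof}
The graph $P_i$ has $w^i$ rows in each direction. Hence $R_i\leq(l/w)^i$ and $\rho\leq l/w$.

For probability measures $\pi,\pi'$ on $P_j$, let $\|\pi-\pi'\|^2$ be the least energy of a flow with divergence $\pi-\pi'$. This defines a norm. To each face of each copy of $P_i$ in $P_j$, associate the uniform measure on the endpoints in that face of the rows perpendicular to it. Call these the measures of level $i$. Those of level $0$ are point masses.

Opposite faces of a copy are joined by its rows. Two other faces are exchanged by a diagonal reflection; to join them, follow each row from the first face to the mirror and continue along the mirror image. In both cases we get $w^i$ edge-disjoint paths of length at most $2l^i$. So the two measures are at squared distance at most $2(l/w)^i$. The measures on facing sides of adjacent copies are at squared distance at most $w^{-i}$.

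As $P_1$ is connected, any two measures of level $i$ in one copy of $P_{i+1}$ are at distance at most $3m(l/w)^{i/2}$. Each measure of level $i+1$ is an average of such measures. Summing over $i$ bounds $\|\delta_x-\delta_y\|^2$, which is the effective resistance $R(x,y)$.

By Rayleigh monotonicity, the resistance from a vertex of $P_\infty$ to infinity is then finite. Finally, let $\lambda$ range over the nonzero eigenvalues of the Laplacian on $P_j$. The density of an ideal gas outside the constant mode is at most
\[
\frac1{|P_j|}\sum_\lambda\frac1{e^{\beta\lambda}-1}\leq\frac1{\beta|P_j|}\sum_\lambda\frac1\lambda=\frac1{2\beta|P_j|^2}\sum_{x,y}R(x,y)\leq\frac C\beta .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:cell}
Let $d\geq3$ and $\varepsilon\in(0,1)$.
\begin{enumerate}
\item[(a)] There is a carpet satisfying (H1)--(H3), with $d_s>d-\varepsilon$, whose cell graphs $P_j$ are insulating.
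\item[(b)] There is a GSC, with $d_s>d-\varepsilon$, whose cell graphs satisfy $\limsup_{j\to\infty}\sup_{\beta}\kappa(P_j,\beta)<\varepsilon$.
\end{enumerate}
In both cases $P_\infty$ is transient and the ideal Bose gas has a finite critical density.
\end{theorem}

\begin{proof}
Let $q$ be large, $\Lambda=\{0,\dots,q-1\}^d$ and $l=qb$. For (a) take $P_1=\Lambda*U$. For (b) start from the same pattern and fill in completely the boxes of side $b$ that lie along the one-dimensional edges of $\Lambda$.

Both patterns satisfy (H1) and (H2), and the second satisfies (H4). For (H3) it suffices to join any two sites at $\ell^\infty$-distance $1$ by a path in the smallest box containing them. This is clear within a core or within the filled frame. A leaf is joined through its own backbone site. A wire site touching a core, a filled box or the next wire is joined through the site straight ahead of it. No other cases occur.

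A wire and its opposite lie on a line through the core, so $w\geq q^{d-1}$. Thus Lemma~\ref{lem:rows} applies for large $q$. Using $m\leq(qb)^d$, we find
\[
\frac2{d_s}=1+\frac{\log\rho}{\log m}\leq1-\frac{(d-2)\log q-\log b}{d\log(qb)}\ \longrightarrow\ \frac2d\qquad(q\to\infty).
\]

In case (a), $P_j=(P_{j-1}*\Lambda)*U$, so Lemma~\ref{lem:block} and Theorem~\ref{thm:main} apply. In case (b), let $W\subset P_j$ be the union of the filled boxes. Then $|W|\leq Cq^{1-d}|P_j|$, and $P_j\setminus W$ has the form $P*U$. Sum \eqref{eq:defect} over $x$ and $y$, using that $e^{-c|z|}$ is summable on $\Z^d$. This gives
\[
\kappa(P_j,\beta)\leq C\,\frac{|W|+1}{|P_j|}\leq Cq^{1-d}+\frac C{|P_j|},
\]
with $C$ depending only on $d$. It remains to take $q$ large.
\end{proof}

\section{Towards cell graphs with borders}\label{sec:open}

In Theorem~\ref{thm:cell}(b), any condensate is exponentially concentrated near the filled borders. Two things prevent us from removing it. First, for $d\geq3$ the symmetry (H1) forces the side neighbors of a border site to come in groups of $d-1$. So a border cannot be a comb, and the comparison with the critical Ising chain is lost. Second, the borders of adjacent cells lie side by side and form ladders, along which our barriers are not available.

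\begin{problem}
Is there a GSC with $d_s>2$ whose undivided cell graphs have no long-range order at any temperature?
\end{problem}

In the other direction, Theorem~\ref{thm:every} shows that a proof of condensation on a particular cell graph cannot rest only on symmetry, self-similarity and the large-scale behavior of random walk. It has to use the local structure of the graph.

\begin{problem}
Does the half-filled hardcore Bose gas condense on the undivided cell graph of the Menger sponge?
\end{problem}

\end{document}
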